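# A one-page proof of the Bridge Theorem for all locally compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bridge Theorem says that the algebraic entropy of an endomorphism of an abelian group equals the topological entropy of its Pontryagin dual. We prove it by inserting two explicit probability densities into one Plancherel identity. The same proof works for every continuous endomorphism of every locally compact abelian group, which answers a question of Dikranjan and Giordano Bruno.

## 1. Statement and context

Let $G$ be a locally compact abelian (LCA) group with dual $\Gamma$. Both are written additively, with Haar measures $\mu$ and $\nu$. Let $\phi$ be a continuous endomorphism of $G$, and let $\psi(\chi)=\chi\circ\phi$ be its dual. Throughout, $U$ denotes a compact neighbourhood of $0$ in $G$, and $V,W$ denote compact neighbourhoods of $0$ in $\Gamma$. Put

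$$T_n(U)=U+\phi U+\dots+\phi^{n-1}U,\qquad C_n(V)=V\cap\psi^{-1}V\cap\dots\cap\psi^{-(n-1)}V.$$

As in [5, §7], the two entropies are

$$h_{\rm alg}(\phi)=\sup_U\limsup_{n\to\infty}\frac{\log\mu(T_n(U))}{n},\qquad h_{\rm top}(\psi)=\sup_V\limsup_{n\to\infty}\frac{-\log\nu(C_n(V))}{n}.$$

For discrete $G$, these are the usual algebraic entropy and the open-cover entropy of [1]. We check this in Section 3.

> **Bridge Theorem.** For every continuous endomorphism $\phi$ of every LCA group, $h_{\rm alg}(\phi)=h_{\rm top}(\psi)$.

The discrete case is Theorem 1.1 of Dikranjan and Giordano Bruno's memoir [5], and I take it as the main theorem of that paper. The memoir quotes it from [3] and reproves the torsion case through an abstract criterion for normed semigroups. Section 4 gives a direct proof of that criterion as well.

### Previous results

For discrete $G$:

- Weiss [13] proved the theorem for torsion groups.
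- Peters [10] proved it for automorphisms of countable groups, by Fourier analysis. Kerr and Li [9, Theorem 13.41] extended this to actions of countable amenable groups.
- Dikranjan and Giordano Bruno [3] proved it for all endomorphisms. Their proof uses structural reductions, addition theorems, and the topological and algebraic Yuzvinski formulas.
- Dikranjan, Giordano Bruno and Virili [6] proved it for actions of cancellative right amenable monoids.

For general LCA groups:

- Peters [11] stated the theorem for topological automorphisms. Gaps were pointed out in [7], and the result follows from Virili's work [12] on amenable group actions.
- Dikranjan and Giordano Bruno [4] proved it when $\Gamma$ is totally disconnected. They obtained the general case conditionally on two addition theorems.

The general case is posed as an open question in [4] and [5, §7]. I know of no earlier solution.

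### What is new

The most direct earlier route I know is that of Peters, in the form given in [6]. For invertible actions, it introduces two auxiliary entropies on monoids of nonnegative positive-definite functions. It identifies these by the Fourier transform and compares each with the original entropy on its side. Non-invertible maps then require a localization, a colocalization, and proofs that both preserve entropy.

The proof below uses only the theorems of Plancherel and Fubini and elementary compactness. It needs no auxiliary entropy, reduction to automorphisms, structure theory, or previously established property of either entropy. It gives the following stronger estimate at each finite time.

> **Proposition.** Let $0<r<1$.
>
> **(a)** For every $V$ there is a $U$ such that $\mu(T_n(U))\,\nu(C_n(V))\ge r^{2n}$ for all $n\geq1$ and all $\phi$.
>
> **(b)** For every $U$ there is a $V$ such that $\mu(T_n(U))\,\nu(C_n(V))\le r^{-3n}$ for all $n\geq1$ and all $\phi$.

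The idea of taking the Fourier transform of a convolution along the orbit is due to Peters. The two densities are classical: a Fejér kernel, and the exponential weight familiar from proofs that subexponential growth implies amenability. The contribution here is the short direct argument and its validity for all LCA endomorphisms. My account of [9]–[12] is based on the later literature, chiefly [4]–[6], and I claim no priority for individual ingredients.

## 2. The proof

Write $\widehat f(\chi)=\int f\,\overline\chi\,d\mu$. The entropies do not depend on the scaling of the Haar measures. We scale $\nu$, here and in the Proposition, so that Plancherel's theorem holds [8, Chapter 4]: the Fourier transform extends to a unitary map $L^2(G)\to L^2(\Gamma)$, whose inverse sends $F\in L^1\cap L^2$ to $x\mapsto\int F(\chi)\chi(x)\,d\nu(\chi)$. Fubini's theorem applies below because integrable functions on $G$ vanish outside $\sigma$-compact sets [8, §2.3].

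A *density* is a bounded Borel function $p\ge0$ on $G$ with $\int p\,d\mu=1$. Given a density $p$, define densities $p_n$ by

$$p_1=p,\qquad p_{n+1}(x)=\int p_n(x-\phi^ny)\,p(y)\,d\mu(y).\tag{1}$$

Thus $p_n$ is the density of $X_0+\phi X_1+\dots+\phi^{n-1}X_{n-1}$, where the $X_i$ are independent with density $p$. By Fubini, $\widehat{p_{n+1}}(\chi)=\widehat{p_n}(\chi)\,\widehat p(\psi^n\chi)$. Plancherel's theorem therefore gives

$$\int_G p_n^2\,d\mu=\int_\Gamma\ \prod_{i=0}^{n-1}\bigl|\widehat p(\psi^i\chi)\bigr|^2\,d\nu(\chi).\tag{2}$$

### Proof of (a)

Choose $W$ with $W-W\subseteq V$, and put

$$g(x)=\nu(W)^{-1/2}\int_W\chi(x)\,d\nu(\chi),\qquad p=|g|^2.$$

The function $g$ is bounded and continuous. By Plancherel,

$$\widehat p(\chi)=\langle g,\chi g\rangle=\frac{\nu(W\cap(\chi+W))}{\nu(W)}.$$

So $p$ is a density and $0\le\widehat p\le 1_V$. Hence the right side of (2) is at most $\nu(C_n(V))$.

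Choose $U$ so large that $\int_Up\,d\mu\ge r$. For $y\in U$ we have $T_n(U)+\phi^ny\subseteq T_{n+1}(U)$, so (1) gives

$$\int_{T_{n+1}(U)}p_{n+1}\,d\mu\ \ge\ r\int_{T_n(U)}p_n\,d\mu.$$

By induction, $\int_{T_n(U)}p_n\,d\mu\ge r^n$. Cauchy–Schwarz and (2) now give

$$r^{2n}\le\mu(T_n(U))\int p_n^2\,d\mu\le\mu(T_n(U))\,\nu(C_n(V)).\qquad\square$$

### Proof of (b)

Write $kU=U+\dots+U$, with $k$ terms. By compactness, $U+U\subseteq U+\{a_1,\dots,a_d\}$ for some $a_j\in G$. By induction, $kU$ is covered by the translates $U+\sum_j m_ja_j$ with integers $0\le m_j<k$. Thus $\mu(kU)\le k^d\mu(U)$, and for a suitable $c>0$ the function

$$p=c\sum_{k\ge1}r^k\,1_{kU}$$

is a density. If $x\in kU$ and $u\in U$, then $x+u\in(k+1)U$. Hence $p(x+u)\ge r\,p(x)$ for all $x\in G$ and $u\in U$. This is the case $n=1$ of

$$p_n(x+t)\ge r^np_n(x)\qquad(x\in G,\ t\in T_n(U)).\tag{3}$$

For the inductive step, let $t\in T_n(U)$ and $u\in U$. Substituting $y+u$ for $y$ in (1) gives

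$$p_{n+1}(x+t+\phi^nu)=\int p_n(x+t-\phi^ny)\,p(y+u)\,d\mu(y)\ge r^{n+1}p_{n+1}(x).$$

Integrating (3) over $t\in T_n(U)$ yields $1\ge r^n\mu(T_n(U))\,p_n(x)$ for every $x$.

Since $\widehat p$ is continuous and $\widehat p(0)=1$, we can choose $V$ with $|\widehat p|\ge r$ on $V$. Then (2) gives

$$r^{2n}\,\nu(C_n(V))\le\int p_n^2\,d\mu\le\sup p_n\le\frac{1}{r^{n}\,\mu(T_n(U))}.\qquad\square$$

### Proof of the Bridge Theorem

In (a) and (b), take logarithms, divide by $n$, and pass to upper limits and suprema. We obtain

$$h_{\rm top}(\psi)\le h_{\rm alg}(\phi)+2\log(1/r),\qquad h_{\rm alg}(\phi)\le h_{\rm top}(\psi)+3\log(1/r),$$

with infinite values allowed. Let $r\to1$. $\blacksquare$

## 3. Agreement with the classical definitions

Let $G$ be discrete, with $\mu$ the counting measure. Then $\Gamma$ is compact and $\nu(\Gamma)=1$.

The sets $U$ are the finite sets containing $0$. Every finite set lies in one of them, so $h_{\rm alg}$ is the usual supremum over all nonempty finite sets. If $G$ is torsion, every finite set lies in a finite subgroup, so $h_{\rm alg}$ is also Weiss's entropy $\mathrm{ent}$.

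For an open cover $\mathcal A$ of $\Gamma$, let $N(\mathcal A)$ be the least size of a subcover, and put $\mathcal A_n=\bigvee_{i=0}^{n-1}\psi^{-i}\mathcal A$. The entropy of [1] is $\sup_{\mathcal A}\lim_n\frac1n\log N(\mathcal A_n)$. It equals $h_{\rm top}(\psi)$ by the following two standard estimates, which go back to Bowen [2].

**(i)** *For every $V$ there is an $\mathcal A$ with $N(\mathcal A_n)\ge1/\nu(C_n(V))$ for all $n$.*

Choose $W$ with $W-W\subseteq V$, and let $\mathcal A$ consist of the translates of the interior of $W$. Two points in the same member of $\mathcal A_n$ differ by an element of $C_n(V)$. So each member has measure at most $\nu(C_n(V))$.

**(ii)** *For every $\mathcal A$ there is a $W$ with $N(\mathcal A_n)\le1/\nu(C_n(W))$ for all $n$.*

By the Lebesgue covering lemma, choose $W$ such that every translate of $W-W$ lies in a member of $\mathcal A$. Take a maximal family of pairwise disjoint translates $\chi_j+C_n(W)$. It has at most $1/\nu(C_n(W))$ members. By maximality, the sets $\chi_j+C_n(W-W)$ cover $\Gamma$. Each lies in a member of $\mathcal A_n$, because for $i<n$ its image under $\psi^i$ lies in a translate of $W-W$.

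This proves Theorem 1.1 of [5] with its original definitions. Its equivalent formulation for compact groups follows by Pontryagin duality. Theorems 1.2 and 1.3 of [5], on totally disconnected $\Gamma$ and on automorphisms, are special cases of Section 2.

## 4. Two complements

Neither complement is used in the proof above.

### Monoid actions

We never used that the maps $\phi^i$ are powers of a single map. The Proposition holds, with the same proof and the same choices of $U$ and $V$, for

$$T=\sum_{i=0}^{n-1}\phi_iU,\qquad C=\bigcap_{i=0}^{n-1}\psi_i^{-1}V,$$

where $\phi_0=\mathrm{id}$, the other $\phi_i$ are arbitrary continuous endomorphisms, and $\psi_i$ is dual to $\phi_i$. For discrete $G$ the condition $\phi_0=\mathrm{id}$ can be dropped, by starting recursion (1) at $p_0=1_{\{0\}}$. Estimates (i) and (ii) also hold for arbitrary finite families.

Applying these estimates to the sets of a Følner net gives the Bridge Theorems of [9] and [6] for amenable group and monoid actions.

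### The abstract criterion of [5]

Let $S$ be a semigroup with a function $v:S\to[0,\infty)$, called a norm. For an endomorphism $f$ of $S$, put

$$t_n(f,x)=x\,f(x)\cdots f^{n-1}(x),\qquad h(f)=\sup_{x\in S}\limsup_{n\to\infty}\frac{v(t_n(f,x))}{n}.$$

In [5, §6.2] it is shown that a "Strong" or "Strong$^w$" Bridge Theorem implies a Bridge Theorem. For each individual flow, this follows from the next statement. The Strong case is that of bijective $\eta$.

*Let $(S,v,f)$ and $(S',v',f')$ be as above. Suppose that $S'$ has a preorder for which multiplication, $v'$ and $f'$ are monotone. Let $\eta:S\to S'$ be a homomorphism with cofinal image, such that $\eta f=f'\eta$ and $v'\circ\eta=\kappa v$ for some $0<\kappa<\infty$. Then $h(f')=\kappa h(f)$.*

*Proof.* Whenever $y\le\eta(x)$,

$$v'(t_n(f',y))\le v'(t_n(f',\eta(x)))=\kappa\,v(t_n(f,x)).$$

Every $y$ admits such an $x$, so $h(f')\le\kappa h(f)$. Taking $y=\eta(x)$ gives the reverse inequality. $\square$

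This criterion cannot link finite sets with open covers, even for $G=\mathbb Z$. The two norms are $\log|F|$ and $\log N(\mathcal A)$. If $F\subseteq\mathbb Z$ has positive norm, then its $n$-fold sumset has at least $n+1$ elements. On the other hand, $N(\mathcal A\vee\dots\vee\mathcal A)=N(\mathcal A)$ for every open cover. Both semigroups contain elements of positive norm, so no homomorphism in either direction multiplies norms by a positive constant.

Hence the question in [5, §6.4], whether Theorem 1.1 holds in Strong or Strong$^w$ form for these two semigroups, has a negative answer. The Proposition replaces exact equality of norms by comparison up to an arbitrarily small error per step, which is all that entropy requires.
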